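\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\U}{\mathfrak{U}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}
\title[Higher symmetries from constant coefficients]
{Higher Symmetries of Powers of the Laplacian from Constant Coefficient
Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Eastwood and Leistner determined the symmetries of the square of the Laplacian
and the algebra that they form. We give a short proof of their theorems, valid
for every power of the Laplacian. It rests on the fact that a
finite-dimensional representation of the conformal algebra is generated by its
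translation-invariant vectors. This fact is used in three steps: to identify
the symbols of symmetries, to construct a canonical symmetry with given
symbol, and to find the relations in the symmetry algebra. Each step comes
down to operators with constant coefficients. The classification of
generalised conformal Killing tensors is obtained as a by-product.
\end{abstract}
\maketitle

\section{Introduction}
The symmetry algebra of the Laplacian on $\R^n$ was found by
Eastwood~\cite{E}, that of its square by Eastwood and Leistner~\cite{EL}, and
that of an arbitrary power by Gover and \v{S}ilhan~\cite{GS}, who used tractor
calculus. Earlier work in this direction includes~\cite{BSSS,BKM,SS}.
Michel~\cite{M} gave another proof, based on conformally equivariant
quantisation and a classification of invariant operators. The articles
\cite{EL,GS,M} all take the structure of the spaces of conformal Killing
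tensors from the generalised Bernstein--Gelfand--Gelfand resolution. There is
also an ambient treatment by Bekaert and Grigoriev~\cite{BG}. For polynomial
coefficients, Levasseur and Stafford~\cite{LS} use category $\mathcal{O}$ to
reduce to the case of the Laplacian, a case which Slipper~\cite{Sl} has
recently treated in even dimensions by $\D$-modules on the quadric.

Here we prove Theorems~1, 2, and~3 of \cite{EL}, and their extension to all
powers, from Weyl's theorem on complete reducibility, the Nullstellensatz, and
elementary facts about orthogonal tensors. The idea is as follows. The symbols
of symmetries and the generalised conformal Killing tensors form two
finite-dimensional representations of the conformal algebra. They have the
same translation-invariant elements, so they are equal. No lower order term of
a higher symmetry has to be computed, and the Killing equations need not be
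solved.

The theorems are not new, and nor are the tools. Exploiting the commutative
nilradical of a parabolic subalgebra, here the translations, is a familiar
device in the theory of enveloping algebras (see Joseph~\cite{J88,J92}).
Closest to us in spirit is~\cite{LS}, where the nilpotence of commutation with
$\Delta$ and finiteness under the conformal algebra both play a part. We
handle symbols as in~\cite{M}, where the canonical symmetries are also
characterised by equivariance. Other debts are noted where they arise.

\section{Definitions and statements of the theorems}\label{statements}
Fix $n\geq3$ and $k\geq1$. The case treated in \cite{EL} is $k=2$. Indices on
$\R^n$ are moved with the Euclidean metric $g_{ab}$, and we put
$\nabla_a=\partial/\partial x^a$ and $\Delta=\nabla^a\nabla_a$. By an operator
on $\R^n$ we mean a linear differential operator with smooth coefficients.

\begin{definition}
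An operator $\D$ is a symmetry of $\Delta^k$ if $\Delta^k\D=\delta\Delta^k$
for some operator~$\delta$. Two symmetries are equivalent if they differ by an
operator of the form $\cP\Delta^k$. Such operators form a two-sided ideal in
the algebra of symmetries, and $\B$ denotes the quotient.
\end{definition}

A \emph{symbol} of degree $s$ is a smooth function $\sigma(x,\xi)$ that is a
homogeneous polynomial of degree $s$ in~$\xi$. It is \emph{constant} if it
does not depend on~$x$. An operator of order at most $s$ has a symbol of
degree~$s$, obtained by writing $\xi_a$ for $\nabla_a$ in its terms of
order~$s$. We identify a symmetric tensor $V^{a\cdots b}$ with the symbol
$V^{a\cdots b}\xi_a\cdots\xi_b$ and set
$$q=\xi^a\xi_a,\qquad H=\xi^a\nabla_a.$$
Thus $H$ is the symmetrised derivative. Every symbol is uniquely a sum
$\sum_jq^jV_j$ with each $V_j$ trace-free. We call it \emph{reduced} if
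$V_j=0$ for $j\geq k$.

\begin{definition}
A generalised conformal Killing tensor of order $2j+1$ is a symmetric
trace-free tensor $V$ for which $H^{2j+1}V$ has no trace-free part, that is,
is divisible by~$q$. We write $\K_{s,j}$ for the space of symbols $q^jV$ of
degree $s$ with $V$ of this kind, and
$$\K_s=\bigoplus_{0\leq j<k,\ 2j\leq s}\K_{s,j}.$$
\end{definition}
\noindent The usual conformal Killing tensors are those of order~$1$. In
particular, $\K_0$ consists of the constants and $\K_1$ of the conformal
Killing vectors.

To describe the conformal algebra we use Dirac's null cone~\cite{D}, as
in~\cite{E,EL}. Give $\R^{n+2}$ coordinates $y^A=(y^0,y^a,y^\infty)$ and the
metric $\tilde g_{AB}y^Ay^B=2y^0y^\infty+y^ay_a$. Then
$\g=\mathfrak{so}(n+1,1)$ is spanned by the vector fields
$L_{AB}=y_A\partial_B-y_B\partial_A$, which are tangent to the null cone and
preserve homogeneity. Put
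$$\Phi(x)=(1,x^a,-\tfrac12|x|^2),\qquad w=k-n/2.$$
Pulling back by $\Phi$ identifies the functions homogeneous of degree $w$ on
the part $y^0>0$ of the cone with the functions on~$\R^n$. We obtain a
representation $X\mapsto\D_X$ of $\g$ by operators on~$\R^n$. Differentiating
$(y^0)^wf(y^a/y^0)$, we find
\begin{align*}
P_a:=L_{\infty a}&\mapsto\nabla_a,&
L_{ab}&\mapsto x_a\nabla_b-x_b\nabla_a,\\
E:=L_{0\infty}&\mapsto x^b\nabla_b-w,&
L_{0a}&\mapsto x_a(x^b\nabla_b-w)-\tfrac12|x|^2\nabla_a.
\end{align*}
By inspection, $\D_X=X^a\nabla_a-w\rho$, where
\begin{equation}\label{vector}
\nabla_aX_b+\nabla_bX_a=2\rho g_{ab},\qquad\nabla_a\nabla_b\rho=0,\qquad
\Delta X^a=(2-n)\nabla^a\rho.
\end{equation}
We let $\g$ act on operators by $\D\mapsto[\D_X,\D]$. The induced action on
symbols is the Lie derivative
$$\cL_X=X^a\nabla_a-(\nabla_bX^a)\xi_a\,\partial/\partial\xi_b,$$
and we shall see that this preserves each~$\K_{s,j}$.

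\begin{theorem}\label{symbols}
Every symmetry of $\Delta^k$ of order $s$ is canonically equivalent to one of
order at most $s$ whose symbol lies in~$\K_s$.
\end{theorem}

\begin{theorem}\label{existence}
There is a unique $\g$-equivariant linear map $\sigma\mapsto\D_\sigma$ from
$\K_s$ to operators of order at most $s$ such that $\D_\sigma$ has
symbol~$\sigma$. Each $\D_\sigma$ is a symmetry of $\Delta^k$ and is a
polynomial in the operators $\D_X$, $X\in\g$.
\end{theorem}

\noindent For $k=2$, then, the leading terms in question are exactly
$$V^{abc\cdots d}\nabla_a\nabla_b\nabla_c\cdots\nabla_d
+W^{c\cdots d}\Delta\nabla_c\cdots\nabla_d,$$
with $V$ a conformal Killing tensor and $W$ a generalised one of order~$3$.

Let $[s,t]_\circ$ denote the irreducible representation of $\g$ with highest
weight $(s,t,0,\ldots,0)$. It consists of the trace-free tensors on $\R^{n+2}$
whose Young diagram has rows of lengths $s$ and~$t$.

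\begin{corollary}\label{modules}
The maps $\sigma\mapsto\D_\sigma$ induce an isomorphism of $\g$-modules
$\bigoplus_{s\geq0}\K_s\simeq\B$. Moreover, $\K_{s,j}\simeq[s,s-2j]_\circ$.
\end{corollary}

To state the algebra structure, recall the decomposition familiar from
curvature tensors,
\begin{equation}\label{square}
\g\otimes\g=[2,2]_\circ\oplus[2,0]_\circ\oplus\R\Omega\oplus\Lambda
\oplus(\g\wedge\g).
\end{equation}
Here $\Omega=L_{AB}\otimes L^{AB}$, and $\Lambda$ is spanned by the totally
skew expressions $L_{[AB}\otimes L_{CD]}$. As in~\cite{EL}, the components of
$X\otimes Y$ in the first two summands are written $X\circledcirc Y$ and
$X\bullet Y$. The Killing form is
$\langle L_{AB},L_{CD}\rangle
=-2n(\tilde g_{AC}\tilde g_{BD}-\tilde g_{AD}\tilde g_{BC})$.

\begin{theorem}\label{algebra}
The symmetric power $\bigodot^{2k}\g\subset\bigotimes^{2k}\g$ contains exactly
one copy of $[2k,0]_\circ$. The map $X\mapsto\D_X$ identifies $\B$ with the
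quotient of the tensor algebra $\bigotimes\g$ by the two-sided ideal generated
by this copy and by the elements
\begin{equation}\label{generators}
X\otimes Y-X\circledcirc Y-X\bullet Y-\frac12[X,Y]
+\frac{(n-2k)(n+2k)}{4n(n+1)(n+2)}\langle X,Y\rangle
\end{equation}
for $X,Y\in\g$.
\end{theorem}

\section{The proof of Theorem~\ref{symbols}}
Let $\ft\subset\g$ be the span of the translations~$P_a$. For a $\g$-module
$M$, let $M^\ft$ be the subspace that they annihilate. A symbol is
$\ft$-invariant precisely when it is constant, and an operator precisely when
it has constant coefficients. The following standard fact is our main tool.

\begin{lemma}\label{generation}
Let $M$ be a sum of finite-dimensional $\g$-modules. Then $M$ is generated
by~$M^\ft$, and every surjection of $\g$-modules $M\to N$ maps $M^\ft$
onto~$N^\ft$.
\end{lemma}
\begin{proof}
By Weyl's theorem, $M$ is a direct sum of finite-dimensional irreducibles.
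Hence $M\to N$ splits, which gives the second assertion. For the first, it
suffices to show that $M^\ft\neq0$ when $0<\dim M<\infty$, and for this we may
complexify. Since $[E,P_a]=-P_a$, an eigenvector of $E$ whose eigenvalue has
least real part is annihilated by every~$P_a$.
\end{proof}

To apply it we need to know that our spaces are $\g$-modules and that they are
finite-dimensional. These are the next two lemmas. The first records two
well-known instances of conformal invariance, the second of which is a form of
Bol's lemma.

\begin{lemma}\label{invariance}
For $X\in\g$, the operator $\D_X$ is a symmetry of~$\Delta^k$, and $\cL_X$
preserves the reduced symbols and each space~$\K_{s,j}$.
\end{lemma}
\begin{proof}
Suppose that $T,S,\rho$ lie in an associative algebra, that $R=[T,\rho]$
commutes with~$T$, and that $[T,S]=2\rho T+cR$ for a scalar~$c$. Then
$[T^m,\rho]=mRT^{m-1}$ and
$$[T^m,S]=\sum_{i=0}^{m-1}T^i(2\rho T+cR)T^{m-1-i}
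=2m\rho T^m+m(m-1+c)RT^{m-1},$$
so that
\begin{equation}\label{bol}
[T^m,S-(m-1+c)\rho]=2m\rho T^m.
\end{equation}
By~(\ref{vector}), this applies to $T=\Delta$ and $S=X^a\nabla_a$, with
$R=2(\nabla^a\rho)\nabla_a$ and $c=1-n/2$. Taking $m=k$ gives
$\Delta^k\D_X=(\D_X+2k\rho)\Delta^k$.

Also by~(\ref{vector}), $\nabla_bX_a$ is a skew matrix plus $\rho g_{ab}$.
Hence $\cL_X$ preserves trace-free tensors and
$$\cL_X(q^jV)=q^j(\cL_X-2j\rho)V,\qquad
[H,\cL_X]=2\rho H-q(\nabla_b\rho)\,\partial/\partial\xi_b.$$
The first formula shows that reduced symbols are preserved. The second shows
that (\ref{bol}) applies to $T=H$ and $S=\cL_X$ acting on symbols modulo~$q$,
with $R=\xi^a\nabla_a\rho$ and $c=0$. Taking $m=2j+1$ gives
$$H^{2j+1}(\cL_X-2j\rho)V\equiv(\cL_X+(2j+2)\rho)H^{2j+1}V\pmod q,$$
so $\K_{s,j}$ is preserved.
\end{proof}

The second lemma is a case of the classical criterion for a system to be of
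finite type (cf.~\cite{Sp}).

\begin{lemma}\label{finite}
Fix $s\geq0$ and $l,m\geq1$. The symbols $\sigma$ of degree $s$ such that
$q^l$ divides $H^m\sigma$ form a finite-dimensional space modulo multiples
of~$q^l$.
\end{lemma}
\begin{proof}
Regard $\sigma$ as a function of $x$ with values in the degree $s$ part of
$\R[\xi]/(q^l)$. In suitable bases the condition is a constant coefficient
system $N(\nabla)\sigma=0$, where $N(\eta)$ is the matrix of multiplication by
$(\eta_a\xi^a)^m$. Since $n\geq3$, the quadratic form $q$ has no linear factor
over~$\mathbb{C}$. Hence $N(\eta)$ is injective for every non-zero
$\eta\in\mathbb{C}^n$, and its maximal minors have no common zero other than
the origin. By the Nullstellensatz, the ideal they generate contains all
monomials in $\eta$ of some degree~$d$. By Cramer's rule, every maximal minor
of $N(\nabla)$ annihilates every component of~$\sigma$. These components are
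therefore polynomials in $x$ of degree less than~$d$.
\end{proof}

We can now prove Theorem~\ref{symbols}. Any operator is uniquely a sum of
terms $V^{a\cdots b}\nabla_a\cdots\nabla_b\Delta^j$ with $V$ symmetric and
trace-free. Deleting the terms with $j\geq k$ replaces a symmetry, in a
canonical way, by an equivalent one with reduced symbol. Let $\Sigma_s$ be the
space of reduced symbols of degree $s$ that belong to symmetries of order at
most~$s$. We shall show that $\Sigma_s=\K_s$.

Both spaces are $\g$-modules, by Lemma~\ref{invariance}. Each $\K_{s,j}$ is
finite-dimensional, by Lemma~\ref{finite} applied to $V$ with $l=1$. If $\D$
is a symmetry with symbol $\sigma\in\Sigma_s$, consider the iterated
commutator
$$(\operatorname{ad}\Delta)^{2k-1}\D
=\sum_{i+j=2k-1}(-1)^j\binom{2k-1}{j}\Delta^i\D\Delta^j.$$
In each term either $i\geq k$ or $j\geq k$, so the right hand side has the
form $\cP\Delta^k$. The left hand side has order at most $s+2k-1$ and symbol
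$(2H)^{2k-1}\sigma$. Thus $q^k$ divides $H^{2k-1}\sigma$, and
Lemma~\ref{finite} shows that $\Sigma_s$ is finite-dimensional too.

Every constant reduced symbol $\sigma$ of degree $s$ lies in $\K_s$, because
$H$ annihilates constant tensors. It also lies in $\Sigma_s$, because
$\sigma(\nabla)$ commutes with~$\Delta$. By Lemma~\ref{generation}, both
$\K_s$ and $\Sigma_s$ are equal to the $\g$-module generated by these constant
symbols. This proves Theorem~\ref{symbols}.\hfill$\square$

\section{Complete reducibility and the proof of Theorem~\ref{existence}}
The products of at most $s$ of the operators $\D_X$ span a finite-dimensional
$\g$-module consisting of symmetries. Its image under the degree $s$ symbol
map contains all constant symbols, since $\D_{P_a}=\nabla_a$. The image
therefore contains~$\K_s$, which is generated by constant symbols. By Weyl's
theorem, the symbol map has an equivariant right inverse
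$\sigma\mapsto\D_\sigma$ over~$\K_s$. This proves existence.

For uniqueness, let $\sigma\in\K_s$ be constant. Equivariance forces
$$[\nabla_a,\D_\sigma]=0\quad\text{and}\quad
[x^a\nabla_a,\D_\sigma]=-s\D_\sigma,$$
so $\D_\sigma=\sigma(\nabla)$. As these symbols generate $\K_s$, the map is
determined. This proves Theorem~\ref{existence}.\hfill$\square$

\medskip
The ambient construction in \cite[\S4]{EL} is equivariant, so for $k=2$ our
operators are the canonical symmetries defined there. Their lower order terms,
if wanted, can be found by taking commutators. For instance, when $k=2$ the
scalar $W=x_a$ gives the symmetry
$\frac12[\Delta,\D_{L_{0a}}]=x_a\Delta-\nabla_a$.

\begin{proof}[Proof of Corollary~\ref{modules}]
By Theorems~\ref{symbols} and~\ref{existence}, a symmetry of order $s$ is
equivalent to some $\D_\sigma$ plus a symmetry of lower order. By induction,
$\bigoplus_s\K_s\to\B$ is surjective. It is injective because a non-zero
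reduced symbol is not divisible by~$q^k$.

The space $\K_{s,j}^\ft$ is $q^j$ times the harmonic polynomials in $\xi$ of
degree $s-2j$. It is irreducible under $\mathfrak{so}(n)$, even after
complexification, with highest weight $(s-2j,0,\ldots,0)$. By
Lemma~\ref{generation}, a non-trivial splitting of $\K_{s,j}$ would split this
space, so $\K_{s,j}$ is irreducible. Take $-E$ as the first element of a basis
for a Cartan subalgebra, and take the positive roots to be those of $\ft$
together with the positive roots of $\mathfrak{so}(n)$. Since $-E$ acts on
$\K_{s,j}^\ft$ by~$s$, the highest weight is $(s,s-2j,0,\ldots,0)$.
\end{proof}

\section{The proof of Theorem~\ref{algebra}}
We begin by rewriting the proposed relations. In the symmetric algebra
$\bigodot\g$, put $Q_{AB}=L_{AC}L_B{}^C$. The equivariant map
$$[2k,0]_\circ\ni Z\longmapsto Z^{AB\cdots CD}Q_{AB}\cdots Q_{CD}
\in{\textstyle\bigodot^{2k}}\g$$
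sends the tensor with sole non-zero component $Z^{\infty\cdots\infty}=1$ to
$(P^aP_a)^k$, so it is an embedding. Under any embedding, this tensor goes to
an $\mathfrak{so}(n)$-invariant element with $E$-eigenvalue~$-2k$. The
eigenvalues of $E$ on $\g$ are $-1,0,1$, and the eigenspace for $-1$ is~$\ft$,
so such an element is a multiple of $(P^aP_a)^k$. There is thus exactly one
copy of $[2k,0]_\circ$, namely the submodule generated by $(P^aP_a)^k$.

The expression (\ref{generators}) is linear in $X\otimes Y$, so we may
evaluate it on each summand of~(\ref{square}). The first two contribute
nothing, $\Lambda$ contributes itself, and $\g\wedge\g$ gives the defining
relations of the enveloping algebra~$\U(\g)$. The Killing form takes the value
$-2n(n+1)(n+2)$ on $\Omega$, which therefore contributes $\Omega+2w(n+w)$.
Two-sided ideals of $\U(\g)$ are submodules for the adjoint action. Hence the
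quotient in Theorem~\ref{algebra} is the algebra $\mathcal{A}=\U(\g)/I$, where
$I$ is the two-sided ideal generated by
\begin{equation}\label{relations}
L_{[AB}L_{CD]},\qquad\Omega+2w(n+w),\qquad(P^aP_a)^k.
\end{equation}

These elements vanish in~$\B$. The last acts as~$\Delta^k$. For the other two
we compute on $\R^{n+2}$, as in \cite[\S5]{EL}. With $\theta=y^A\partial_A$,
expanding the products gives
$$L_{[AB}L_{CD]}=0,\qquad
L_{AB}L^{AB}=2y^Ay_A\,\partial^B\partial_B-2\theta(\theta+n),$$
and in our representation $y^Ay_A=0$ and $\theta=w$. So we have a homomorphism
$\mathcal{A}\to\B$, which is surjective by Theorem~\ref{existence} and
Corollary~\ref{modules}.

To see that it is injective, we shall determine~$\mathcal{A}^\ft$. Consider
the $\g$-equivariant algebra homomorphism
$$\pi:{\textstyle\bigodot}\g\to\R[u,v],\qquad L_{AB}\mapsto u_Av_B-u_Bv_A,$$
into polynomials in two vectors $u,v\in\R^{n+2}$. Its kernel is given by the
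Pl\"ucker relations. We include the classical straightening argument
(see~\cite[Chapter~14]{MS}).

\begin{lemma}\label{pluecker}
The kernel of $\pi$ is the ideal generated by~$\Lambda$.
\end{lemma}
\begin{proof}
Clearly $\pi(\Lambda)=0$. Read the index $\infty$ as $n+1$ and consider
monomials $\prod_iL_{A_iB_i}$ with $A_i<B_i$. Modulo $\Lambda$, a factor
$L_{AD}L_{BC}$ with $A<B<C<D$ may be replaced by $L_{AC}L_{BD}-L_{AB}L_{CD}$,
and this lowers $\sum_i(B_i-A_i)^2$ in both terms. The quotient is therefore
spanned by monomials with no such factor, and these can be ordered so that
both $(A_i)$ and $(B_i)$ are non-decreasing. Their images under $\pi$ have the
distinct lexicographic leading terms $\prod_iu_{A_i}v_{B_i}$ and so are
linearly independent.
\end{proof}

\begin{lemma}\label{twopoint}
Modulo the ideal generated by $\Lambda$ and $\Omega$, every $\ft$-invariant
$f\in\bigodot^s\g$ is a homogeneous polynomial of degree $s$ in the~$P_a$.
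\end{lemma}
\begin{proof}
For $h\in\bigodot^s\g$, put $F_h(x,x')=(\pi h)(\Phi(x),\Phi(x'))$. We claim
that $F_h=0$ implies $\pi h=0$. Indeed, the pairs $(u,v)$ that span a
Lorentzian plane not containing $(0,0,1)$ form a non-empty open set. Such a
plane is spanned by two null vectors, and these may be scaled to have the form
$\Phi(x)$ and~$\Phi(x')$. Since $\pi h$ is a homogeneous function of
$u\wedge v$, it vanishes on this open set, and the claim follows.

The vector field $P_a$ restricts to $\nabla_a$ on the image of~$\Phi$. As $f$
is $\ft$-invariant, it follows that $F_f(x,x')=G(x'-x)$, where $G(z)=F_f(0,z)$.
By the definition of~$\pi$, we obtain $G$ from $f$ by substituting
$$P_a\mapsto z_a,\qquad E\mapsto\tfrac12|z|^2,\qquad
L_{ab}\mapsto0,\qquad L_{0a}\mapsto0.$$
Hence $G(z)=\sum_i|z|^{2i}p_i(z)$, with $p_i$ homogeneous of degree $s-i$.
Interchanging $x$ and $x'$ shows that $G(-z)=(-1)^sG(z)$. The $i$th term has
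degree $s+i$, so only even $i$ occur. The same substitution sends $\Omega$ to
$-\frac12|z|^4$. Therefore the $\ft$-invariant element
$$h=f-\sum_{i\ \mathrm{even}}(-2\Omega)^{i/2}p_i(P)\in{\textstyle\bigodot^s}\g$$
has $F_h=0$. By the claim and Lemma~\ref{pluecker}, $h$ lies in the ideal
generated by~$\Lambda$. Thus $f$ is congruent to $p_0(P)$.
\end{proof}

Now filter $\mathcal{A}$ by the finite-dimensional $\g$-modules
$\mathcal{A}_s$ spanned by products of at most $s$ elements of~$\g$, with
$\mathcal{A}_{-1}=0$. By~(\ref{relations}), the associated graded algebra is a
quotient of $\bigodot\g$ in which $\Lambda$ and $\Omega$ vanish. Let
$\alpha\in\mathcal{A}_s^\ft$. By Lemma~\ref{generation}, its class in
$\mathcal{A}_s/\mathcal{A}_{s-1}$ lifts to a $\ft$-invariant element
of~$\bigodot^s\g$. By Lemma~\ref{twopoint}, there is a polynomial $p$ such
that $\alpha-p(P)\in\mathcal{A}_{s-1}$, and this difference is again
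$\ft$-invariant. By induction, every element of $\mathcal{A}^\ft$ is a
polynomial in the~$P_a$.

Finally, suppose that $p(P)$ lies in the kernel of $\mathcal{A}\to\B$, so that
$p(\nabla)=\cP\Delta^k$. Applying both sides to $\exp(x^a\xi_a)$ and setting
$x=0$ shows that $q^k$ divides~$p$. Then $p(P)=0$ in~$\mathcal{A}$, by the
last relation in~(\ref{relations}). The kernel thus has no non-zero
$\ft$-invariant element, and Lemma~\ref{generation} shows that it is zero.
This proves Theorem~\ref{algebra}.\hfill$\square$

\end{document}
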